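\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\rmi}{\mathrm i}
\newcommand{\ep}{\varepsilon}
\newcommand{\dV}{\mathrm{dV}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\UU}{\mathrm U}
\newcommand{\Adach}{\widehat{\mathrm A}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rems}[theorem]{Remarks}

\title[An index theorem for quantum field theories]{An index theorem for quantum field theories on Lorentzian manifolds}
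\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the index formula for the chiral anomaly from axioms of quantum field theory on globally hyperbolic spacetimes, with no reference to a field equation.
We consider any locally covariant theory with Haag duality and a $\UU(1)$ Noether current whose divergence depends smoothly on the background.
Up to a local counterterm and an Euler term, the divergence is a characteristic form with quantized coefficients, the gravitational ones included.
On twisted spin$^c$ backgrounds it is the index density of a Dirac operator, whose $\eta$-invariant gives the fractional part of the charge on every bounding Cauchy hypersurface.
A non-perturbative Adler--Bardeen theorem for external fields follows: the anomaly is constant in every continuous family of such theories.
This remains true if duality holds only up to finite index.
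\end{abstract}
\maketitle

\section*{Introduction}

The charge of a free Weyl fermion in external gauge and gravitational fields is not conserved.
B\"ar and Strohmaier \cite{BS1,BS2} proved that the amount created between two compact Cauchy hypersurfaces is the Fredholm index of the Lorentzian Dirac operator, and that this index is given by the formula of Atiyah, Patodi and Singer.
The anomaly owes its role in physics to a further property, however: it is expected to be unaffected by interactions.
Adler and Bardeen \cite{AB} showed this order by order in perturbation theory, and 't~Hooft's matching conditions \cite{tH} use it at strong coupling.
In an interacting theory there is no one-particle equation whose index could be taken.

The customary explanation is that anomaly coefficients are quantized.
To see this one postulates a Euclidean functional integral on all closed manifolds, or an invertible field theory in one more dimension, see \cite{Fr}.
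The axioms of quantum field theory on globally hyperbolic spacetimes provide neither.
The topology of space never changes in such a spacetime, so that a cyclic process can test integrality only on a mapping torus.
In four dimensions mapping tori have no nonzero Pontryagin number and say nothing about the gravitational coefficient.

We show that quantization, and with it the index formula, nevertheless follows from Lorentzian axioms.
These are stated in Section~\ref{sec:setup}.
We require a locally covariant net of von Neumann algebras \cite{BFV}, a current $J$ which generates a circle action, smooth dependence of $dJ$ on the background, and a form of Haag duality.
A background consists of a metric and a gauge field for a compact group $G$, which may be combined with the spin group to a \emph{spin$^G$ structure}.
This includes spin manifolds with a principal bundle, and also the \emph{twisted spin$^c$ case} of a spin$^c$ manifold with a Hermitian bundle, which is the setting of \cite[Thm.~7.1]{BS1}.
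Write $Q(\Sigma)$ for the charge operator on a Cauchy hypersurface $\Sigma$.
From Theorems~\ref{thm:local}, \ref{thm:charge} and \ref{thm:index} we obtain the

\begin{maintheorem}
Let a quantum field theory in even dimension $d$ satisfy (A1)--(A5).
Then there are a characteristic form $P$ of degree $d$, a constant $c\in\R$ and $\ep\in\{0,1\}$ such that the following holds after subtracting from $J$ a form constructed locally from the background.
\begin{enumerate}[label=(\alph*)]
\item
We have $dJ=P+c\,\Pf$, where $\Pf$ is the Pfaffian of the Riemann curvature.
If the background has product structure near two Cauchy hypersurfaces $\Sigma_-$ and $\Sigma_+$, the latter in the future of the former, and $M_0$ is the region between them, then
$$
Q(\Sigma_+)-Q(\Sigma_-)=\int_{M_0}P .
$$
\item
For every compact Riemannian spin$^G$ manifold $W$ of dimension $d$ with product structure near the boundary,
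$$
\spec Q(\partial W)\subset\int_WP+\frac\ep2\,\chi(W)+\Z .
$$
If $W$ is closed, then $\int_WP+\frac\ep2\chi(W)$ is an integer.
In particular, $P$ belongs to a lattice which does not depend on the theory.
\item
In the twisted spin$^c$ case, $P+\frac\ep2e$ is the index density of the Dirac operator twisted with a natural virtual bundle, where $e$ is the Euler form.
Let $D_\pm$ be the induced operators on $\Sigma_\pm$ and let $h$ denote the dimension of the kernel.
If $\Sigma_\pm$ bound, which is automatic for $d\le4$, then the operators
$N_\pm=Q(\Sigma_\pm)+\frac12\big(\eta(D_\pm)\mp h(D_\pm)\big)$
have integer spectrum and
$$
N_+-N_-=\int_{M_0}P-\frac{h(D_-)+h(D_+)+\eta(D_-)-\eta(D_+)}2 .
$$
\end{enumerate}
\end{maintheorem}

The last expression is the one found in \cite{BS1} for the index of the Dirac operator.
The theory is never defined on the Riemannian manifold $W$ in (b).
Its charge spectrum knows about $W$ all the same.

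A lattice admits no deformations.
In Theorem~\ref{thm:AB} we conclude that $P$ is constant along any family of theories in which the smeared divergence of the current varies continuously.
There is no restriction on the strength of the coupling.
For this conclusion duality may be weakened to a finite index condition, under which the periods of $P$ are still rational.

The proof rests on the phase $z(\Sigma)=e^{2\pi\rmi Q(\Sigma)}$.
If $\Sigma$ is cut into two parts, then $z(\Sigma)$ becomes a product of two unitaries, one from each part.
Their product is a scalar, so each of them belongs to the algebras of both parts, and by duality to the algebra of a collar around the cut.
This yields a relation between the charges of four \emph{different} spacetimes.
The relation determines the effect of a surgery on $z$ and thus replaces the changes of topology which time evolution cannot perform.

The result is a structure theorem, like the connection between spin and statistics.
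No interacting model in four dimensions is presently known to satisfy axioms of this kind, and we check ours only for free fermions.

For free fields the anomaly has been computed on Lorentzian manifolds in \cite{Za,BS2,BS3}.
Non-perturbative versions of the Adler--Bardeen theorem were proved by Mastropietro \cite{Ma} in two dimensions and by Giuliani, Mastropietro and Porta \cite{GMP} for lattice Weyl semimetals, see also \cite{BMP}.
They concern specific models in flat space at small coupling.
Benedetti, Casini and Mag\'an \cite{BCM} give a physical argument which relates the quantization of the anomaly for a dynamical photon to violations of duality.
We know of no earlier model-independent proof in Lorentzian signature which covers the gravitational terms.

Three ingredients have a history of their own.
That a charge rotation by $2\pi$ in part of a system acts only near the boundary of that part is a key observation in the theory of the Hall conductance of lattice systems \cite{BBDF,KS}.
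Our handle argument follows the classification of cut-and-paste invariants \cite{Ja,KKNO} and its use for invertible field theories \cite{Yo}.
The local analysis adapts results of Gilkey \cite{Gi1,Gi2}, Atiyah, Bott and Patodi \cite{ABP} and Anderson \cite{An}.

Here is an outline.
Section~\ref{sec:setup} contains the axioms.
In Section~\ref{sec:local} we determine the divergence of the current, using a classification of natural forms which is proved in Appendix~\ref{app}.
The cut-and-paste relation is established in Section~\ref{sec:cut}.
Section~\ref{sec:geom} derives from it the charge formula, non-renormalization and the index formula.
Section~\ref{sec:ex} treats free fermions and the four-dimensional case, and Section~\ref{sec:rem} discusses the limits of the results.

\section{Setup and notation}\label{sec:setup}

\subsection{Spacetimes and slices}

Fix an odd number $n\ge1$ and put $d=n+1$.
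Let $G$ be a compact Lie group with Lie algebra $\mathfrak g$ and let $\tau\in G$ be central with $\tau^2=1$.
A \emph{spin$^G$ structure} on an oriented Riemannian manifold, or on an oriented and time-oriented Lorentzian manifold, is a lift of the bundle of positive orthonormal frames to the group $(\Spin\times G)/\langle(-1,\tau)\rangle$.
Like a spin structure, it is carried along under deformations of the metric.
A \emph{gauge field} is a connection on the associated principal $G/\langle\tau\rangle$-bundle.
Locally it is a $\mathfrak g$-valued one-form $A$, and we denote its curvature by $F$.

For $G=\Z_2\times G'$ and $\tau=(-1,1)$ these data are a spin structure and a $G'$-bundle with connection.
The \emph{twisted spin$^c$ case} is $G=\UU(1)\times\UU(N)$ with $\tau=(-1,1)$.
Here we have a spin$^c$ structure with determinant line bundle $L$ and a Hermitian bundle $E$ of rank $N$, both with connections.

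From now on manifolds carry a spin$^G$ structure and a gauge field, and isomorphisms preserve all data.
A \emph{spacetime} is a $d$-dimensional globally hyperbolic manifold with compact Cauchy hypersurfaces.
A \emph{slice} is a closed Riemannian $n$-manifold.
Neither needs to be connected.
A slice $(\Sigma,g_\Sigma)$ defines the \emph{product spacetime} $\R\times\Sigma$ with metric $-dt^2+g_\Sigma$ and the gauge field pulled back from $\Sigma$.
Product structure near a hypersurface always refers to both metric and gauge field.

A \emph{region} is an open, relatively compact and causally convex subset of a spacetime.
For an open subset $U$ of a slice, the set
$$
O(U)=\big\{(t,x)\in\R\times\Sigma \;\big|\; |t|<\min\{1,\dist(x,\Sigma\setminus U)\}\big\}
$$
is a region.
A \emph{cut} of $\Sigma$ is a continuous function $r:\Sigma\to[-3,3]$ such that $\{|r|<3\}$ is diffeomorphic to $(-3,3)\times Y$, where $Y\ne\emptyset$ is closed and $r$ is the first coordinate.
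A \emph{step function} on a spacetime is a smooth real function $\zeta$ which equals $0$ in the past of one Cauchy hypersurface and $1$ in the future of another.
Then $d\zeta$ has compact support.

\subsection{Characteristic forms}

Let $\PP$ be the finite-dimensional real vector space of universal polynomials of form degree $d$ in the Pontryagin forms and in the $G$-invariant polynomials of $F$.
We call its elements \emph{characteristic forms}.
They can be evaluated on any connection on the tangent bundle, and we use the Levi-Civita connection.
By Chern--Weil theory the integral of $P\in\PP$ over a compact manifold depends on the connections only through their restriction to a neighborhood of the boundary.
The integrals over closed manifolds are the \emph{periods} of $P$.

The Pfaffian form $\Pf$ is not counted as an element of $\PP$.
If $M_0$ is a compact time-oriented Lorentzian manifold, either closed or with product structure near a spacelike boundary, then
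\begin{equation}\label{eq:pf}
\int_{M_0}\Pf=0 .
\end{equation}
Indeed, choose a unit timelike vector field $\nu$ equal to $\partial_t$ near the boundary and project the connection to $\R\nu\oplus\nu^\perp$.
The new connection is metric, has vanishing Pfaffian, and agrees with the old one near the boundary.

\begin{lem}\label{lem:periods}
The elements of $\PP$ with integral periods form a lattice.
An element of $\PP$ is determined by its periods on closed time-oriented Lorentzian manifolds.
\end{lem}

\begin{proof}
By Thom's theorem the finitely generated group of $d$-dimensional spin$^G$ bordism classes is rationally isomorphic to $H_d(B\mathrm{SO}\times B(G/\langle\tau\rangle))$.
Its real dual is therefore $\PP$.
This proves the first claim and shows that $P\ne0$ has a nonzero period on some connected $W$.

Let $n\ge3$.
The Euler characteristic of $W\#W$ is even.
It can be made zero, without changing the period, by connected sums with $S^1\times S^n$ and $S^2\times S^{n-1}$ carrying trivial $G$-bundles.
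The result has a nowhere vanishing vector field and hence a time-oriented Lorentzian metric.
For $n=1$ the form $P$ is an invariant linear functional on $\mathfrak g$.
It is nonzero on the generator of some circle subgroup, and a circle bundle of degree one over the torus detects it.
\end{proof}

\subsection{The axioms}

A \emph{theory} assigns to each spacetime $M$ a Hilbert space $\HH_M\ne0$.
To each region $O\subset M$ it assigns a von Neumann algebra $\F(O)$ on $\HH_M$ which increases with $O$, and to each real test one-form $f$ a selfadjoint operator $J(f)$.
We think of $J$ as an operator-valued $n$-form with $J(f)=\int f\wedge J$.
In a product spacetime we abbreviate $\F(U)=\F(O(U))$.

\begin{enumerate}[label=(A\arabic*)]
\item \emph{Localization.}
The operators $J(f)$ have a common core on which they depend linearly on $f$.
If $\supp f\subset O$, then $e^{\rmi J(f)}\in\F(O)$.
\item \emph{Local covariance.}
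Let $\psi:X\to X'$ be an isomorphism between causally convex open subsets of two spacetimes.
For each region $O$ with $\overline O\subset X$ there is a $*$-isomorphism $\alpha_\psi:\F(O)\to\F(\psi O)$.
These maps are compatible with inclusion of regions and with restriction and composition of isomorphisms.
If $\supp f\subset O$, then $\alpha_\psi(e^{\rmi J(f)})=e^{\rmi J(\psi_*f)}$.
\item \emph{Noether property.}
The automorphisms $\gamma_\theta=\operatorname{Ad}e^{\rmi\theta J(d\zeta)}$ of $B(\HH_M)$ are the same for all step functions $\zeta$.
They fix every $e^{\rmi J(f)}$, and $\gamma_{2\pi}$ is the identity.
\end{enumerate}

Let $\varphi\in C_0^\infty(M;\R)$.
Since $\zeta+\varphi$ is again a step function, $J(d\zeta+d\varphi)$ and $J(d\zeta)$ generate the same automorphisms of $B(\HH_M)$.
Hence $J(d\varphi)$ is a real number.

\begin{enumerate}[label=(A\arabic*),start=4]
\item \emph{Regularity.}
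There is a smooth $d$-form $dJ$ with $J(d\varphi)=-\int_M\varphi\,dJ$.
If metric and gauge field depend smoothly on finitely many parameters, and are independent of them outside a compact set, then $dJ$ is jointly smooth in the point and the parameters.
\item \emph{Duality.}
For every cut $r$ of a slice,
$\F(\{r<1\})\cap\F(\{r>-1\})\subset\F(\{|r|<2\})$.
\end{enumerate}

\begin{rems}
(a) Axiom (A2) is the principle of \cite{BFV}, imposed on connected and disconnected regions alike.
Axiom (A3) says that $J$ generates a global $\UU(1)$ symmetry of an irreducible algebra of fields.
Conditions like (A4) are standard for locally covariant fields \cite{HW,KM}.
We assume no scaling behavior, no polynomial dependence on curvature, and no ground state.

(b) Axiom (A5) follows from Haag duality for collars.
By locality, an element of the intersection commutes with $\F(\{r<-2\})$ and $\F(\{r>2\})$, in the graded sense if there are fermions.
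Haag duality identifies the commutant of these two algebras with $\F(\{|r|<2\})$.
Duality for topologically nontrivial regions is also known as completeness \cite{CM}.
\end{rems}

The following substitute for (A5) allows a finite violation of duality.
It is modeled on complete rationality of conformal nets \cite{KLM}, with finite index understood as in \cite{PiPo}.

\begin{enumerate}
\item[(A5$'$)] \emph{Duality up to finite index.}
For open subsets $U,U'$ of a slice, $\F(U\cup U')$ is generated by $\F(U)$ and $\F(U')$.
If $U\cap U'=\emptyset$ and $\supp f\subset O(U')$, then $e^{\rmi J(f)}$ commutes with $\F(U)$.
For every cut let $\NN=\F(\{|r|<2\})$, and let $\widehat\NN$ be generated by $\NN$ and $\F(\{r<1\})\cap\F(\{r>-1\})$.
Then $\NN'\cap\widehat\NN=\CC$, and there are $\lambda>0$ and a conditional expectation $\mathbb E:\widehat\NN\to\NN$ with $\mathbb E(x)\ge\lambda x$ for all $x\ge0$.
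\end{enumerate}

Axioms (A1)--(A4) are in force throughout Sections~\ref{sec:local}--\ref{sec:geom}.

\section{The divergence of the current}\label{sec:local}

Consider pairs $b=(g,A)$ consisting of a time-oriented Lorentzian metric and a $\mathfrak g$-valued one-form on an open subset of $\R^d$.
A \emph{natural form} assigns to each such pair a smooth form $\omega(b)$.
It is required to commute with orientation preserving open embeddings, to be gauge invariant, and to take smooth families to smooth families.
It can then be evaluated on any time-oriented Lorentzian spin$^G$ manifold.
We call a natural form $a$ of top degree \emph{variationally trivial} if
$$
\int\frac{d}{ds}\Big|_{s=0}a(b+s\dot b)=0
$$
for all $b$ and all compactly supported $\dot b$.

By (A3) the operator $e^{2\pi\rmi J(d\zeta)}$ is a scalar for each step function $\zeta$.
For two step functions we have
\begin{equation}\label{eq:balance}
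J(d\zeta_+)-J(d\zeta_-)=\int_M(\zeta_--\zeta_+)\,dJ .
\end{equation}

\begin{lem}\label{lem:natural}
The form $dJ$ is given by a variationally trivial natural form.
\end{lem}

\begin{proof}
Every point of a spacetime has arbitrarily small causally convex neighborhoods.
An isomorphism between neighborhoods of two points thus restricts to an isomorphism between causally convex ones.
By (A2) it preserves $dJ$.

Let $b$ be given near a point $x$.
Choose linear coordinates centered at $x$ in which $g(x)$ is the Minkowski metric.
Cut $b$ off to the flat background outside a small ball and insert the result into the flat spacetime $\R\times T^n$, within $\{|t|<1\}$.
If the ball is small enough, then the new metric is uniformly close to the flat one, and the level sets of $t$ are spacelike Cauchy hypersurfaces.
This defines $dJ$ for the germ of $b$ at $x$.
The construction works locally in any smooth family, so that (A4) shows that we obtain a natural form.

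By a partition of unity it suffices to consider variations $\dot b$ supported where the cut-off has no effect.
We get a family of spacetimes $M_s$, for small $s$, which is constant on the causally convex sets $\{\pm t>1\}$.
Choose step functions $\zeta_\pm(t)$ with $d\zeta_\pm$ supported in $\{2<\pm t<3\}$.
By (A2) the scalars $e^{2\pi\rmi J(d\zeta_\pm)}$ do not depend on $s$.
Hence the right hand side of \eqref{eq:balance} is constant modulo $\Z$.
It is continuous in $s$ and therefore constant.
Since $dJ$ varies only where $\zeta_--\zeta_+=1$, the claim follows.
\end{proof}

By Theorem~\ref{thm:natural} there are $P\in\PP$, $c\in\R$ and a natural $n$-form $\kappa$ such that
\begin{equation}\label{eq:dJ}
dJ=P+c\,\Pf+d\kappa .
\end{equation}
For every closed time-oriented Lorentzian manifold $W$ we get from \eqref{eq:pf}
\begin{equation}\label{eq:closed}
\int_WdJ=\int_WP .
\end{equation}
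By Lemma~\ref{lem:periods} the form $P$ is unique.
We call it the \emph{anomaly} of the theory.

The current $J(f)-\int f\wedge\kappa$ satisfies the same axioms as $J$, and we denote it again by $J$.
On a product both $P$ and $\Pf$ vanish.
Let $M$ have product structure on a neighborhood $(-\delta,\delta)\times\Sigma$ of a Cauchy hypersurface.
By \eqref{eq:balance} the \emph{charge}
$$
Q(\Sigma):=J(d\zeta),\qquad \supp d\zeta\subset(-\delta,\delta)\times\Sigma,
$$
does not depend on the step function.
Equations \eqref{eq:pf}--\eqref{eq:dJ} now give

\begin{theorem}\label{thm:local}
The normalized current satisfies $dJ=P+c\,\Pf$.
Let $M$ have product structure near Cauchy hypersurfaces $\Sigma_-$ and $\Sigma_+$, the latter in the future of the former, and let $M_0$ be the region between them.
Then $Q(\Sigma_+)-Q(\Sigma_-)=\int_{M_0}P$.\qed
\end{theorem}

\section{Cutting and pasting the charge}\label{sec:cut}

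Put
$$
z(\Sigma):=e^{2\pi\rmi Q(\Sigma)}\in\UU(1),\qquad z(\emptyset):=1 .
$$
Thin product neighborhoods of a Cauchy hypersurface are causally convex.
By (A2) the number $z(\Sigma)$ therefore depends only on the isomorphism class of the slice and not on the ambient spacetime.
In the situation of Theorem~\ref{thm:local} we have
\begin{equation}\label{eq:path}
z(\Sigma_+)=z(\Sigma_-)\exp\Big(2\pi\rmi\int_{M_0}P\Big).
\end{equation}

\begin{lem}\label{lem:sum}
If the unitary groups generated by $J(f)$ and $J(f')$ commute, then
$$
e^{\rmi\theta J(f+f')}=e^{\rmi\theta J(f)}e^{\rmi\theta J(f')}\qquad\text{for all }\theta\in\R.
$$
\end{lem}

\begin{proof}
The right hand side is a strongly continuous unitary group.
Differentiation at $\theta=0$ shows that its generator agrees with $J(f+f')$ on the common core.
Two selfadjoint operators which agree on a core of one of them are equal.
\end{proof}

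Let $\rho\in C^\infty(\Sigma;\R)$ and let $\zeta=\zeta(t)$ be a step function on $\R\times\Sigma$.
By (A3) the groups generated by $J(d\zeta)$ and $J(\rho\,d\zeta)$ commute.
Lemma~\ref{lem:sum} with $f=d\zeta$ and $f'=-\rho\,d\zeta$ yields
\begin{equation}\label{eq:uv}
uv=z(\Sigma),\qquad\text{where } u=e^{2\pi\rmi J(\rho\,d\zeta)},\quad v=e^{2\pi\rmi J((1-\rho)\,d\zeta)} .
\end{equation}
If $\Sigma=\Sigma_0\sqcup\Sigma_1$ and $\rho$ is the characteristic function of $\Sigma_0$, then (A2) gives $u=z(\Sigma_0)$ and $v=z(\Sigma_1)$.
Thus
\begin{equation}\label{eq:mult}
z(\Sigma_0\sqcup\Sigma_1)=z(\Sigma_0)\,z(\Sigma_1).
\end{equation}

Now let $r$ be a cut.
We fix a smooth function $\rho$ of $r$ which equals $1$ for $r\le-\frac12$ and $0$ for $r\ge\frac12$.
If $d\zeta$ is supported sufficiently close to $t=0$, then $u\in\F(\{r<1\})$ and $v\in\F(\{r>-1\})$.
By \eqref{eq:uv} each of these unitaries is a multiple of the inverse of the other.
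Hence
\begin{equation}\label{eq:both}
u,v\in\F(\{r<1\})\cap\F(\{r>-1\}).
\end{equation}

\begin{lem}\label{lem:twist}
Let $d\zeta$ be supported sufficiently close to $t=0$ and put $\NN=\F(\{|r|<2\})$.
Under (A5) we have $u,v\in\NN$.
Under (A5$'$) we have $u^m,v^m\in\NN$ for some $m\ge1$.
\end{lem}

\begin{proof}
The first claim is immediate from \eqref{eq:both}.
Assume (A5$'$).
We first show that $u\NN u^*=\NN$.
The algebra $\NN$ is generated by the algebras of the three sets
$$
\{-2<r<-1\},\qquad\{|r|<\tfrac54\},\qquad\{1<r<2\}.
$$
The unitary $u$ commutes with the third algebra.
It also commutes with the first, because $v$ does.

To treat the second, choose a function $\rho'$ of $r$ which equals $1$ for $r\le-\frac74$ and $0$ for $r\ge-\frac32$.
We may assume that $\rho'd\zeta$ is supported in $O(\{r<-\frac54\})$ and that $(\rho-\rho')d\zeta$ is supported in $O(\{|r|<2\})$.
The group generated by $J(\rho'd\zeta)$ commutes with that of $J(d\zeta)$ by (A3), and with that of $J((1-\rho)d\zeta)$ by (A5$'$).
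By Lemma~\ref{lem:sum} it commutes with that of $J(\rho\,d\zeta)$, and
$$
u=yu'=u'y,\qquad y=e^{2\pi\rmi J((\rho-\rho')d\zeta)}\in\NN,\qquad u'=e^{2\pi\rmi J(\rho'd\zeta)} .
$$
Every $x\in\F(\{|r|<\frac54\})$ commutes with $u'$, so that $u^{\pm1}xu^{\mp1}=y^{\pm1}xy^{\mp1}\in\NN$.
Thus $u$ normalizes $\NN$.

By \eqref{eq:both} we have $u\in\widehat\NN$.
For $x\in\NN$ and $k\in\Z$ we compute
$$
\mathbb E(u^k)\,x=\mathbb E(u^kxu^{-k}\cdot u^k)=u^kxu^{-k}\,\mathbb E(u^k).
$$
Hence $u^{-k}\mathbb E(u^k)\in\NN'\cap\widehat\NN=\CC$, so that $u^k\in\NN$ or $\mathbb E(u^k)=0$.

Suppose that $\mathbb E(u^k)=0$ for all $k\ne0$.
In any state which factors through $\mathbb E$, the spectral measure of $u$ is then Haar measure.
In particular $1\in\spec u$.
The element $x_l=1+u+\dots+u^{l-1}$ thus satisfies $\|x_l^*x_l\|=l^2$, while $\mathbb E(x_l^*x_l)=l$.
This gives $l\ge\lambda l^2$ for all $l$, which is absurd.
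So some positive power of $u$ lies in $\NN$, and by \eqref{eq:uv} the same power of $v$ does.
\end{proof}

We treat both forms of duality together.
For elements of $\UU(1)$ the symbol $\equiv$ denotes equality if (A5) is assumed, and equality up to a root of unity if (A5$'$) is assumed.

\begin{theorem}\label{thm:cut}
Assume (A5) or (A5$'$).
Let $\Sigma_{ij}=U_i\cup V_j$, where $i,j\in\{0,1\}$, be four slices with cuts.
Suppose that they are glued from the pieces $U_i=\{r<3\}$ and $V_j=\{r>-3\}$ along a common collar $C=\{|r|<3\}$, all data on the pieces included.
Then
$$
z(\Sigma_{00})\,z(\Sigma_{11})\equiv z(\Sigma_{01})\,z(\Sigma_{10}).
$$
\end{theorem}

\begin{proof}
We use the same $\rho$ and $\zeta$ in all four product spacetimes and obtain unitaries $u_{ij}$ and $v_{ij}$.
Choose a common exponent $m$ in Lemma~\ref{lem:twist}, with $m=1$ under (A5).

For an open subset $U$ of a slice $\Sigma$, the set $\{|t|<\dist(x,\Sigma\setminus U)\}$ is causally convex and is determined by the intrinsic geometry of $U$.
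It contains the closure of $O(U')$ whenever $\overline{U'}\subset U$.
Axiom (A2), applied to the identity of $C$, therefore identifies the four algebras $\F_{ij}(\{|r|<2\})$ consistently with a single algebra $\NN$.

In the same way, the identity of $U_i$ induces an isomorphism $\F_{i0}(\{r<2\})\to\F_{i1}(\{r<2\})$.
It sends $u_{i0}$ to $u_{i1}$ and restricts to the identity of $\NN$.
Hence $u_{ij}^m$, as an element of $\NN$, depends only on $i$.
Call it $x_i$.
Likewise $v_{ij}^m$ is an element $y_j\in\NN$ which depends only on $j$.
By \eqref{eq:uv} we have $x_iy_j=z(\Sigma_{ij})^m$, and so
\[
\Big(\frac{z(\Sigma_{01})}{z(\Sigma_{00})}\Big)^m=y_0^{-1}y_1=\Big(\frac{z(\Sigma_{11})}{z(\Sigma_{10})}\Big)^m .\qedhere
\]
\end{proof}

\section{The geometric charge formula}\label{sec:geom}

\subsection{Surgery}

By a \emph{cobordism} from $\Sigma_0$ to $\Sigma_1$ we mean a compact Riemannian $d$-manifold $W$ with product structure near $\partial W=\Sigma_0\sqcup\Sigma_1$.
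The inward normal along $\Sigma_0$ and the outward normal along $\Sigma_1$ play the role of $\partial_t$.
Either slice may be empty.

\begin{theorem}\label{thm:charge}
Assume (A5) or (A5$'$).
There is $\ep\in\{0,1\}$ such that for every cobordism $W$ from $\emptyset$ to $\Sigma$
$$
z(\Sigma)\equiv(-1)^{\ep\chi(W)}\exp\Big(2\pi\rmi\int_WP\Big).
$$
In particular, for closed $W$ we have $\int_WP+\frac\ep2\chi(W)\in\Z$ under (A5), and $\int_WP\in\mathbb Q$ under (A5$'$).
\end{theorem}

\begin{proof}
For a cobordism from $\Sigma_0$ to $\Sigma_1$ put
$$
w(W):=z(\Sigma_0)\,z(\Sigma_1)^{-1}\exp\Big(2\pi\rmi\int_WP\Big).
$$
This number is multiplicative under composition of cobordisms and, by \eqref{eq:mult}, under disjoint union.

\emph{Step 1: The number $w(W)$ does not depend on metric and gauge field.}
Suppose first that $W$ is diffeomorphic to $[0,1]\times\Sigma_0$.
We choose the diffeomorphism compatible with the collars and identify the spin$^G$ structure with a pull-back from $\Sigma_0$.
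Then $\Sigma_0$ and $\Sigma_1$ are the same spin$^G$ manifold with two metrics and gauge fields.
Join these by a path $(g_t,A_t)$ which is locally constant outside a compact subset of $(0,1)$.
The metric $-dt^2+g_t$ makes $\R\times\Sigma_0$ a spacetime.
Near $t=0$ and $t=1$ its connections agree with those of $W$, so that $P$ has the same integral over $[0,1]\times\Sigma_0$ in both geometries.
Now \eqref{eq:path} says that $w(W)=1$.

For general $W$ we can thus change the boundary data at will by attaching cylinders, without affecting $w$.
Changes in the interior do not affect $\int_WP$.

\emph{Step 2: If $W$ has a Morse function with exactly one critical point, of index $k$, then $w(W)\equiv w_k$ for a constant $w_k$.}
For $k=0$ or $k=d$ the cobordism is the disjoint union of a cylinder and a disc.
All spin$^G$ structures on a disc are isomorphic, so the claim follows from Step~1.

Let $1\le k\le n$.
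We use the standard description of elementary cobordisms in \cite[\S3]{Mi}.
The model near the critical point is
$$
H=\big\{(x,y)\in\R^k\times\R^{d-k}\;\big|\;-1\le|y|^2-|x|^2\le1,\ |x||y|<1\big\}.
$$
The function $|x||y|$ is constant along the gradient lines of $|y|^2-|x|^2$.
These lines identify $\{\frac13<|x||y|<\frac23\}$ with $[-1,1]\times C$, where $C\cong(-3,3)\times S^{k-1}\times S^{n-k}$.
Put $H_0=\{|x||y|<\frac23\}\subset H$ and denote its lower and upper faces by $V_0$ and $V_1$.
Every elementary cobordism of index $k$ has the form
$$
W=([-1,1]\times U)\cup H_0,\qquad \Sigma_0=U\cup V_0,\qquad\Sigma_1=U\cup V_1,
$$
where the two parts of $W$ overlap in $[-1,1]\times C$ and the embedding of $H_0$ extends to $H$.

Fix once and for all a spin$^G$ structure, a metric and a gauge field on $H$.
We choose them to have product structure near the two faces, and to be products with $[-1,1]$ on $\{|x||y|>\frac14\}$.
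After reflecting a coordinate we may assume that $H\subset W$ preserves the orientation.
Since $H$ is contractible, the spin$^G$ structure of $W$ restricts on $H$ to one which is isomorphic to the fixed one.
By homotopy lifting, its product form over $[-1,1]\times C$ extends over $[-1,1]\times U$.

By Step~1 we may now use the fixed metric and gauge field on $H_0$ and a product extension on $[-1,1]\times U$.
Then $\int_WP=\int_{H_0}P$ does not depend on $U$.
By Theorem~\ref{thm:cut} the ratio $z(U\cup V_0)/z(U\cup V_1)$ does not depend on $U$ either, up to $\equiv$.

\emph{Step 3: Conclusion.}
For $0\le k\le n$ the cylinder $[0,1]\times S^n$ has a Morse function with just two critical points, of indices $k$ and $k+1$.
Therefore $w_kw_{k+1}\equiv1$ and $w_k\equiv w_0^{(-1)^k}$.
Decomposing a cobordism from $\emptyset$ to $\Sigma$ into elementary ones gives $w(W)\equiv w_0^{\chi(W)}$.

For $S^d$ with its spin structure and the trivial $G$-bundle we have $\int P=0$ and $\chi=2$.
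Thus $w_0^2\equiv1$, which means that $w_0\equiv(-1)^\ep$ for some $\ep\in\{0,1\}$.
\end{proof}

Under (A5) the form $2P$ has integral periods.
Together with Lemma~\ref{lem:periods} this proves part (b) of the Main Theorem.
The sign has a simple meaning.
A round sphere with trivial gauge field bounds a rotationally symmetric disc.
This disc has an orientation reversing isometry, so that the integral of $P$ over it vanishes.
Hence the charges on the round sphere lie in $\frac\ep2+\Z$.

\subsection{Non-renormalization}

\begin{theorem}\label{thm:AB}
Let $(\F_\mu,J_\mu)$ be a family of theories indexed by a connected topological space.
Suppose that each of them satisfies (A1)--(A4) and one of (A5) and (A5$'$).
Assume that the number $J_\mu(d\varphi)$ is continuous in $\mu$ for each spacetime and each test function $\varphi$.
Then the anomaly $P_\mu$ does not depend on $\mu$.
\end{theorem}

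The currents need not be normalized here, and no comparison between the algebras for different $\mu$ is required.

\begin{proof}
Let $W$ be a closed time-oriented Lorentzian manifold.
Choose a finite partition of unity $(\varphi_i)$ such that a neighborhood of each $\supp\varphi_i$ embeds into a spacetime, as in the proof of Lemma~\ref{lem:natural}.
By \eqref{eq:closed} we have
$$
\int_WP_\mu=-\sum_iJ_\mu(d\varphi_i),
$$
where each term is evaluated in the corresponding spacetime.
This function of $\mu$ is continuous.
It takes rational values by Theorem~\ref{thm:charge} and is therefore constant.
Lemma~\ref{lem:periods} completes the proof.
\end{proof}

\subsection{The anomaly as an index}

We turn to the twisted spin$^c$ case.
A virtual representation $V$ of $\Spin^c(d)\times\UU(N)$ defines a virtual bundle with connection on each cobordism and on each slice.
We call such a bundle \emph{natural}.
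The Dirac operator twisted with it has the index density
$$
I_V=\big[\Adach\wedge e^{c_1(L)/2}\wedge\ch(V)\big]_d\in\PP\oplus\R e .
$$
We need the Hattori--Stong theorem in its spin$^c$ form, see \cite[Ch.~XI]{St} and compare \cite[Sec.~2]{Wu}:
in each even dimension, every homomorphism from the spin$^c$ bordism group to $\Z$ is the index of the Dirac operator twisted with an integral polynomial in $L^{\pm1}$ and the exterior powers of the complexified tangent bundle.

\begin{lem}\label{lem:HS}
If $P\in\PP$ has integral periods, then $P=I_V$ for a natural virtual bundle $V$.
\end{lem}

\begin{proof}
The monomials $c_\alpha$ in the Chern classes form a basis of $H^*(B\UU(N);\Z)$.
The dual basis of homology is represented by closed stably complex manifolds $X_\alpha$ with bundles.
Consequently $\Omega_*^{\Spin^c}(B\UU(N))$ is generated by the products $Y\times X_\alpha$, where $Y$ is a closed spin$^c$ manifold.
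Let $\Gamma_\alpha$ be the monomial in the $K$-theoretic Chern classes $\gamma^i(E-N)$ which corresponds to $c_\alpha$.
Then $\ch(\Gamma_\alpha)$ equals $c_\alpha$ up to terms of higher degree.

Suppose that the periods of $P$ vanish on all $Y\times X_\alpha$ with $\deg c_\alpha<j$.
For $\deg c_\alpha=j$, the homomorphism $Y\mapsto\int_{Y\times X_\alpha}P$ is the index for some twist $V_\alpha$ as in the Hattori--Stong theorem.
We express $V_\alpha$ in terms of $L$ and the reduced tangent class, so that it is defined in dimension $d$ as well.
On $Y\times X_\beta$ with $\deg c_\beta\le j$, the period of $I_{V_\alpha\otimes\Gamma_\alpha}\in\PP$ equals that of $P$ if $\beta=\alpha$, and it vanishes otherwise.

Subtracting these index densities from $P$ preserves integrality and increases $j$.
After finitely many steps all periods vanish, and Lemma~\ref{lem:periods} applies.
\end{proof}

Let $D_\Sigma$ be the Dirac operator of a slice, twisted with $V$.
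We fix its sign such that the Atiyah--Patodi--Singer theorem \cite{APS} for a cobordism $W$ from $\emptyset$ to $\Sigma$ gives
\begin{equation}\label{eq:APS}
\int_WI_V+\frac{\eta(D_\Sigma)-h(D_\Sigma)}2\in\Z .
\end{equation}
This is the convention of \cite{BS1}.
Both $\eta$ and $h$ are extended additively to virtual bundles.

\begin{theorem}\label{thm:index}
In the twisted spin$^c$ case assume (A5).
Then $P+\frac\ep2e=I_V$ for a natural virtual bundle $V$.
For every slice $\Sigma$ which bounds, and hence for every slice if $d\le4$, we have
$$
\spec Q(\Sigma)\subset\frac{h(D_\Sigma)-\eta(D_\Sigma)}2+\Z .
$$
\end{theorem}

\begin{proof}
Let $\mathcal L\in\PP$ be the Hirzebruch signature form, which is zero if $d\equiv2\bmod4$.
Twist the Dirac operator with the duals of the two half-spinor bundles.
The sum of the two index densities is $\mathcal L$ and their difference is $\pm e$.
So one of them equals $\frac12(\mathcal L+e)$.
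By Theorem~\ref{thm:charge} the form
$$
P-\tfrac\ep2\mathcal L=\big(P+\tfrac\ep2e\big)-\tfrac\ep2(\mathcal L+e)
$$
has integral periods.
Lemma~\ref{lem:HS} gives the first claim.

For a cobordism we have $\chi(W)=\int_We$.
The second claim thus follows from Theorem~\ref{thm:charge} and \eqref{eq:APS}.
Finally, $\Omega^{\Spin^c}_1=\Omega^{\Spin^c}_3=0$ and $B\UU(N)$ has only even-dimensional cells.
Hence all slices of dimension $1$ or $3$ bound.
\end{proof}

Since $h(D_\pm)$ are integers, both operators $N_\pm$ in the Main Theorem have integer spectrum.
Their difference is computed by Theorem~\ref{thm:local}.
This completes the proof of part~(c).

\section{Examples}\label{sec:ex}

\subsection{Free Weyl fermions}

We explain how standard results give the axioms for the theory studied in \cite{BS2}.
Let $\varrho$ be a unitary representation of $G$ with $\varrho(\tau)=-1$.
Then the Weyl equation twisted with $\varrho$ is defined, and its solutions of finite energy form a Hilbert space $K$, see \cite[Sec.~2]{BS1}.
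Let $K(O)$ be the orthogonal complement of the solutions which vanish on $O$.
We take for $\HH_M$ the Fock space of a pure, $\UU(1)$-invariant, quasifree Hadamard state.
The algebra $\F(O)$ is generated by the field operators of $K(O)$.

The graded commutant of the algebra of a closed subspace of $K$ is the algebra of its orthogonal complement \cite{BJL}.
It follows that intersections of subspaces correspond to intersections of algebras.
Since $K(O(U))=L^2(U)$, axiom (A5) holds.

Two Hadamard two-point functions differ by a smooth kernel, which defines a trace class operator on $K(O)$.
By the criterion of Powers and St{\o}rmer \cite{PS} the corresponding factor representations of the field algebra of $K(O)$ are quasi-equivalent, compare \cite{DH}.
This provides the maps $\alpha_\psi$.

The classical current smeared with $f$ is the quadratic form of a bounded selfadjoint operator $B(f)$ on $K$.
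By the Hadamard condition its blocks between positive and negative frequencies are smoothing.
Its normal ordered second quantization is therefore essentially selfadjoint on the finite particle vectors, and it generates the implementers of $e^{\rmi\theta B(f)}$, see \cite{Lu}.
We obtain $J(f)$ by adding the constant prescribed by point splitting with the local Hadamard parametrix \cite{Za}.

If $\supp f\subset O$, then $B(f)$ vanishes on $K(O)^\perp$, and duality gives (A1).
The two sides of the covariance relation in (A2) implement the same automorphisms of a factor, so their generators differ by a constant.
This constant vanishes, because a change of Hadamard state shifts normal ordering and the point splitting constant by opposite amounts.
Green's formula shows that $B(d\zeta)$ is the identity.
Hence $J(d\zeta)$ is the usual charge operator plus a constant, which gives (A3).
The divergence of the current is a universal polynomial in the curvature \cite{Za,BS3}.
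This gives (A4), and $P=\pm[\Adach\wedge\ch(\varrho)]_d$ according to chirality.

The same applies to finitely many species with arbitrary integral charges.
Their anomalies are the integral combinations of these forms.

\subsection{Four dimensions}

Let $d=4$ and consider spin manifolds with a Hermitian bundle $E$ of rank $N\ge2$.
Every characteristic form can be written as
$$
P=-k\,\frac{p_1}{24}+l\,\ch_2(E)+m\,\frac{c_1(E)^2}2 .
$$

\begin{cor}\label{cor:four}
For every theory satisfying (A1)--(A5) the numbers $2k$, $l$ and $m$ are integers.
Thus $2P$ is the anomaly of a system of free Weyl fermions, and so is $P$ if $k\in\Z$.
\end{cor}

\begin{proof}
We apply Theorem~\ref{thm:charge} to three manifolds of even Euler characteristic.
The $K3$ surface with the trivial bundle gives $2k\in\Z$.
The sphere $S^4$ with the instanton bundle gives $l\in\Z$.
The product $S^2\times S^2$, with the sum of a line bundle of bidegree $(1,1)$ and a trivial bundle, gives $l+m\in\Z$.

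Up to sign, Weyl fermions with coefficients in $\CC$, $E$ and $\det E$ have $(k,l,m)=(1,0,0)$, $(N,1,0)$ and $(1,0,1)$.
These vectors generate $\Z^3$.
\end{proof}

For spin$^c$ backgrounds without a further bundle write $P=\frac18k_3\,c_1(L)^2-\frac1{24}k_1\,p_1$.
Take $\CC P^2$ with $c_1(L)$ equal to the generator, and to three times the generator.
Theorem~\ref{thm:charge} then gives
$$
k_1,k_3\in\Z,\qquad k_3\equiv k_1+4\ep\mod 8 .
$$
Weyl fermions of electric charge $1$ and $3$ have $(k_3,k_1)=\pm(1,1)$ and $\pm(9,1)$.
They generate all solutions with $\ep=0$.
So the theories satisfying (A1)--(A5) with integral charges on the round sphere have exactly the same anomalies as systems of free Weyl fermions.

\section{Concluding remarks}\label{sec:rem}

The metric and the gauge field which enter $P$ are external.
The axioms place no restriction on the form of the interactions among the quantum fields.
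They do require that $J$ generates a symmetry.
A current whose divergence is a nontrivial operator, such as the axial current in the presence of a dynamical photon, violates (A3) and is not covered.

Duality enters only through Lemma~\ref{lem:twist}.
It is needed to tie the normalization of the current to the charges of local fields.
If all fields are neutral, then $\gamma$ is trivial and (A1)--(A4) remain valid when $J$ is multiplied by an irrational number.

We do not know whether $\ep=1$, or a non-integral $k$ in Corollary~\ref{cor:four}, actually occurs.
Our argument uses neither positivity of the energy nor the connection between spin and statistics, and these might exclude both possibilities.

Finally, we have considered only the divergence of a $\UU(1)$ current.
A component of a non-abelian current can be treated by restricting the backgrounds to the centralizer of the circle which it generates.
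Purely gravitational anomalies and anomalies of finite groups are not seen in this way.
A version of Theorem~\ref{thm:cut} for families of slices would be a natural first step towards them.

\appendix
\section{Variationally trivial natural forms}\label{app}

For polynomial invariants of a Riemannian metric the following result is due to Gilkey \cite{Gi2}, and non-polynomial invariants were studied by Anderson \cite{An}.
We give a proof because we need Lorentzian signature, gauge fields, and forms with no prescribed order.

\begin{theorem}\label{thm:natural}
Every variationally trivial natural $d$-form $a$ can be written as $a=P+c\,\Pf+d\kappa$ with $P\in\PP$, $c\in\R$ and a natural $n$-form $\kappa$.
\end{theorem}

\begin{proof}
We use the Peetre--Slov\'ak theorem in the form proved in \cite{NS}.
It concerns morphisms between the sheaves of sections of two fiber bundles which take smooth families to smooth families.
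Near each point of the infinite jet space, such a morphism is given by a smooth function of a finite jet.
This applies to natural forms.
For $b=(g,A)$ and $\lambda>0$ we write $b_\lambda=(\lambda^2g,A)$.

\emph{Step 1: Rescaling changes $a$ by the differential of a natural form.}
For a function $\phi$ we have
$$
\frac d{ds}\Big|_{s=0}a(e^{2s\phi}g,A)=\sum_{j\ge0}\langle T_j(b),\nabla^j\phi\rangle\,\dV
$$
with unique symmetric tensors $T_j(b)$.
They are natural, and the sum is locally finite on the jet space.
The integral vanishes for compactly supported $\phi$, so that $\sum_j(-1)^j\dv^jT_j=0$.
Hence $T_0$ is the divergence of the natural vector field $\sum_{j\ge1}(-1)^{j-1}\dv^{j-1}T_j$.
Taking $\phi=1$ we find a natural $n$-form $\vartheta$ with
\begin{equation}\label{eq:scale}
\lambda\frac d{d\lambda}a(b_\lambda)=d\vartheta(b_\lambda).
\end{equation}
This step works in every dimension.

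\emph{Step 2: Reduction to a polynomial.}
Let $\omega$ be a natural $p$-form.
Express $b$ in normal coordinates and radial gauge around a point $x$, chosen smoothly in $x$.
Put $s=1/\lambda$.
After a dilation of the coordinates, $b_\lambda$ has the components $g_{ij}(sy)$ and $sA_i(sy)$.
These are smooth in $(s,x,y)$ across $s=0$, where they describe the flat background.
Hence $s^p\omega(b_{1/s})$ extends smoothly to $s=0$.
Taylor's formula gives
$$
\omega(b_\lambda)=\sum_{k=0}^p\lambda^{p-k}\omega_k(b)+\lambda^{-1}\widetilde\omega(b,1/\lambda),
$$
where $\widetilde\omega(b,s)$ is natural and smooth up to $s=0$.

Near the flat jet, $\omega$ is a smooth function of finitely many derivatives.
So $\omega_k$ is a polynomial in the Taylor coefficients of $g_{ij}$ and $A_i$, or equivalently in the tensors $\nabla^jR$ and $\nabla^jF$.
It is homogeneous of weight $k$ if these tensors are given the weight $j+2$.

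We integrate \eqref{eq:scale} and get $a(b_\Lambda)-a(b)=d\int_1^\Lambda\vartheta(b_\lambda)\,\frac{d\lambda}\lambda$.
As $\Lambda\to\infty$, both sides are linear combinations of $\log\Lambda$ and nonnegative powers of $\Lambda$, up to terms which tend to zero.
Comparison of the constant terms yields
$$
a=a_d+d\kappa_1,\qquad \kappa_1(b)=\sum_{k<n}\frac{\vartheta_k(b)}{n-k}-\int_0^1\widetilde\vartheta(b,s)\,ds .
$$
The form $\kappa_1$ is natural.
We may therefore assume that $a=I\,\dV$ with a polynomial $I$ of weight $d$.

Split $I=I_++I_-$ into its even and odd parts under reversal of the orientation.
Both are variationally trivial.
The group $\mathrm{SO}_0(1,n)$ is Zariski dense in $\mathrm{SO}(d,\CC)$, so Weyl's theorem on invariants applies.
It shows that $I_+$ is a linear combination of complete metric contractions of products of the tensors $\nabla^jR$ and $\nabla^jF$.
Likewise $I_-\,\dV$ is a linear combination of such products in which $d$ slots are alternated and the others are contracted.
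The Lie algebra slots are inserted into invariant multilinear forms.

\emph{Step 3: The odd part.}
We argue as in \cite{ABP}.
By the first Bianchi identity, at most two of the four curvature slots of a factor $\nabla^jR$ are alternated in a nonzero term.
So each factor contributes at most as many alternated slots as its weight.
The total weight is $d$, which forces equality for every factor.
Thus all derivative slots, both slots of each $F$, and two curvature slots of each $R$ are alternated.

By the first Bianchi identity again, the latter may be taken to be the first two.
The second Bianchi identities for $R$ and $F$ now annihilate all terms which contain a derivative.
What remains is a polynomial in the traces of powers of the curvature form and in invariant polynomials of $F$.
Hence $I_-\,\dV\in\PP$.

\emph{Step 4: The even part.}
A formula for $I_+$ by contractions can be evaluated in any dimension and signature.
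Let $I'$ be its value in Lorentzian dimension $n$.
If $n=1$, then $I'=0$.
Otherwise products with a circle show that $I'\,\dV$ is variationally trivial.
This form scales with $\lambda^{n-d}=\lambda^{-1}$.
Step~1 therefore gives $I'=\dv X$, where $X$ is a polynomial natural vector field which does not depend on the orientation.
By Weyl's theorem $X$ is given by contractions, so it is defined in dimension $d$ as well.
Subtracting $\dv X$ from $I_+$, we may assume that $I_+$ vanishes in dimension $n$.

Polynomial identities persist under complexification, so we may now pass to Riemannian signature.
Use coordinates and gauges with $g_{ij}(0)=\delta_{ij}$, $\partial g_{ij}(0)=0$ and $A_i(0)=0$.
Write $I_+$ as a polynomial in the remaining Taylor coefficients, which are independent variables.
Since $I_+$ vanishes on products with a line, each monomial contains each of the $d$ coordinate indices.
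By invariance under reflections it contains each of them an even number of times.
It thus carries at least $2d$ indices.

A derivative of $A$ of weight $q$ carries $q$ indices.
A derivative of $g$ of weight $q\ge2$ carries $q+2\le2q$ indices.
As the total weight is $d$, only second derivatives of $g$ can occur.
So $I_+$ is an invariant of the metric alone which has weight $d$ and vanishes in dimension $d-1$.
By Gilkey's theorem \cite{Gi1} every such invariant is a multiple of the Pfaffian.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} S.~L.~Adler and W.~A.~Bardeen, \emph{Absence of higher-order corrections in the anomalous axial-vector divergence equation}, Phys. Rev. 182 (1969).

\bibitem{An} I.~M.~Anderson, \emph{Natural variational principles on Riemannian manifolds}, Ann. of Math. 120 (1984).

\bibitem{ABP} M.~F.~Atiyah, R.~Bott and V.~K.~Patodi, \emph{On the heat equation and the index theorem}, Invent. Math. 19 (1973).

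\bibitem{APS} M.~F.~Atiyah, V.~K.~Patodi and I.~M.~Singer, \emph{Spectral asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc. 77 (1975).

\bibitem{BBDF} S.~Bachmann, A.~Bols, W.~De~Roeck and M.~Fraas, \emph{A many-body index for quantum charge transport}, Comm. Math. Phys. 375 (2020).

\bibitem{BS1} C.~B\"ar and A.~Strohmaier, \emph{An index theorem for Lorentzian manifolds with compact spacelike Cauchy boundary}, Amer. J. Math. 141 (2019).

\bibitem{BS2} C.~B\"ar and A.~Strohmaier, \emph{A rigorous geometric derivation of the chiral anomaly in curved backgrounds}, Comm. Math. Phys. 347 (2016).

\bibitem{BS3} C.~B\"ar and A.~Strohmaier, \emph{Local index theory for Lorentzian manifolds}, arXiv:2012.01364.

\bibitem{BJL} H.~Baumg\"artel, M.~Jurke and F.~Lled\'o, \emph{Twisted duality of the CAR-algebra}, J. Math. Phys. 43 (2002).

\bibitem{BCM} V.~Benedetti, H.~Casini and J.~M.~Mag\'an, \emph{ABJ anomaly as a $U(1)$ symmetry and Noether's theorem}, arXiv:2309.03264.

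\bibitem{BMP} M.~Bianchessi, V.~Mastropietro and M.~Porta, \emph{Nonperturbative chiral anomaly cancellation and irrelevant operators}, arXiv:2609.19917.

\bibitem{BFV} R.~Brunetti, K.~Fredenhagen and R.~Verch, \emph{The generally covariant locality principle: a new paradigm for local quantum field theory}, Comm. Math. Phys. 237 (2003).

\bibitem{CM} H.~Casini and J.~M.~Mag\'an, \emph{On completeness and generalized symmetries in quantum field theory}, Modern Phys. Lett. A 36 (2021).

\bibitem{DH} C.~D'Antoni and S.~Hollands, \emph{Nuclearity, local quasiequivalence and split property for Dirac quantum fields in curved spacetime}, Comm. Math. Phys. 261 (2006).

\bibitem{Fr} D.~S.~Freed, \emph{Anomalies and invertible field theories}, arXiv:1404.7224.

\bibitem{Gi1} P.~B.~Gilkey, \emph{Curvature and the eigenvalues of the Laplacian for elliptic complexes}, Adv. Math. 10 (1973).

\bibitem{Gi2} P.~B.~Gilkey, \emph{Local invariants of an embedded Riemannian manifold}, Ann. of Math. 102 (1975).

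\bibitem{GMP} A.~Giuliani, V.~Mastropietro and M.~Porta, \emph{Anomaly non-renormalization in interacting Weyl semimetals}, Comm. Math. Phys. 384 (2021).

\bibitem{HW} S.~Hollands and R.~M.~Wald, \emph{Local Wick polynomials and time ordered products of quantum fields in curved spacetime}, Comm. Math. Phys. 223 (2001).

\bibitem{tH} G.~'t~Hooft, \emph{Naturalness, chiral symmetry, and spontaneous chiral symmetry breaking}, in: Recent Developments in Gauge Theories, Plenum, 1980.

\bibitem{Ja} K.~J\"anich, \emph{Charakterisierung der Signatur von Mannigfaltigkeiten durch eine Additivit\"atseigenschaft}, Invent. Math. 6 (1968).

\bibitem{KS} A.~Kapustin and N.~Sopenko, \emph{Hall conductance and the statistics of flux insertions in gapped interacting lattice systems}, J. Math. Phys. 61 (2020).

\bibitem{KKNO} U.~Karras, M.~Kreck, W.~D.~Neumann and E.~Ossa, \emph{Cutting and Pasting of Manifolds; SK-Groups}, Publish or Perish, 1973.

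\bibitem{KLM} Y.~Kawahigashi, R.~Longo and M.~M\"uger, \emph{Multi-interval subfactors and modularity of representations in conformal field theory}, Comm. Math. Phys. 219 (2001).

\bibitem{KM} I.~Khavkine and V.~Moretti, \emph{Analytic dependence is an unnecessary requirement in renormalization of locally covariant QFT}, Comm. Math. Phys. 344 (2016).

\bibitem{Lu} L.-E.~Lundberg, \emph{Quasi-free ``second quantization''}, Comm. Math. Phys. 50 (1976).

\bibitem{Ma} V.~Mastropietro, \emph{Nonperturbative Adler--Bardeen theorem}, J. Math. Phys. 48 (2007).

\bibitem{Mi} J.~Milnor, \emph{Lectures on the $h$-Cobordism Theorem}, Princeton University Press, 1965.

\bibitem{NS} J.~Navarro and J.~B.~Sancho, \emph{Peetre--Slov\'ak's theorem revisited}, arXiv:1411.7499.

\bibitem{PiPo} M.~Pimsner and S.~Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

\bibitem{PS} R.~T.~Powers and E.~St{\o}rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. 16 (1970).

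\bibitem{St} R.~E.~Stong, \emph{Notes on Cobordism Theory}, Princeton University Press, 1968.

\bibitem{Wu} \emph{Wu classes, signatures and Dirac indices on spin$^c$ manifolds}, preprint, arXiv:2612.10374.

\bibitem{Yo} K.~Yonekura, \emph{On the cobordism classification of symmetry protected topological phases}, Comm. Math. Phys. 368 (2019).

\bibitem{Za} J.~Zahn, \emph{Locally covariant chiral fermions and anomalies}, Nuclear Phys. B 890 (2015).

\end{thebibliography}

\end{document}
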